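\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oh}{O(h^\infty)}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lout}{\lambda^{\mathrm{out}}}

\title{\textsf{Bohr--Sommerfeld conditions at a \emph{focus-focus}
singularity:\\ a short proof by propagation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of V\~u Ng\d{o}c's singular Bohr--Sommerfeld
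conditions for two commuting $h$-pseudodifferential operators near a
\emph{focus-focus} fibre. The conditions are obtained to all orders in
$h$, uniformly in a fixed neighbourhood of the critical value, together
with the geometric formulas for the first two terms of the phase. The
proof compares the explicit solution at the critical point with its image
under a single Schr\"odinger propagator.
\end{abstract}

\section{Introduction}

The usual Bohr--Sommerfeld rules describe the joint quasimodes of an
integrable system on regular Liouville tori, and they cease to be uniform
near a singular fibre. In one degree of freedom, Colin de Verdi\`ere and
Parisse \cite{CP} found the rules that replace them at an unstable
equilibrium. V\~u Ng\d{o}c \cite{VN} then treated a \emph{focus-focus}
fibre in two degrees of freedom, as found in the spherical pendulum and the
Champagne bottle. His conditions are expressed through two constants
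$\epsilon_1,\epsilon_2$, which are defined by the local normal form of
\cite{El,VNnf}.

The proof in \cite{VN} first develops the regular theory: a normal form at
each regular point, the flat bundle of microlocal solutions, its \v{C}ech
holonomy, and the regular Bohr--Sommerfeld rules. It extends the bundle
across the critical point and uses the monodromy of the fibration to
reduce the holonomy to one loop. It then identifies the phase on regular
tori, and reaches the singular fibre through a critical Poincar\'e lemma.
This method has remained the standard one \cite{CV,VNbook,VNwkb}, and we
know of no other proof of the theorem.

We prove the same result (Theorem \ref{main}) without these steps. Let
$\Omega$ be a normal form chart, $u$ the explicit solution in $\Omega$, and
$\phi_t$ the hyperbolic flow, generated by a combination $P_1$ of the two
operators. The whole singular fibre flows out of the critical point, so
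for large $T$ the two sets $\Omega$ and $\phi_T(\Omega)$ cover it and all
nearby fibres. On the second set, $w=e^{-iTP_1/h}u$ is a solution. It
agrees with $u$ where the flow leaves $\Omega$, and it is a constant
multiple $ku$ where the flow comes back. The quantization condition is
$k=1$. There are two further shortcuts. Uniqueness at the critical point
follows from one integration along rays, formula \eqref{ray}. The leading
terms of the phase, on singular and regular fibres alike, are read off one
identity, formula \eqref{master}.

The normal form is part of the statement, since it defines $\epsilon_1$ and
$\epsilon_2$. As in \cite{VN}, it is taken as given. Apart from it we use
only textbook semi-classical calculus.

Several ingredients are borrowed. The two model solutions and the
comparison of their phase functions come from \cite{VN}, and Lemma
\ref{orbit} condenses the description of the pinched torus given there. The
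frequency cut-off is used in \cite{CP,VN}. Lemma \ref{gamma} and its proof
are classical \cite[Ch.~IV]{SW}. The flux argument of Lemma \ref{flux} goes
back to Helffer and Sj\"ostrand \cite{HS}; see also \cite{SZ,ILR}. For a
single operator, Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ1,BFRZ2}
determine a solution at a hyperbolic point from its incoming data, and
obtain quantization rules for resonances by following it along homoclinic
orbits. Our argument applies that principle in a setting where it becomes
elementary.

Section \ref{sec:systems} fixes the hypotheses and Section \ref{sec:tools}
the microlocal tools. Section \ref{sec:ff} treats in turn the geometry, the
local model and the global problem.

\section{The integrable system}\label{sec:systems}

Let $X$ be a manifold of dimension $2$. Let $P^E=(P_1^E,P_2^E)$ be
classical, formally self-adjoint $h$-pseudodifferential operators of order
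zero on half-densities, which commute modulo $\oh$. They depend smoothly on
a parameter $E$ in a closed disc $V\subset\R^2$ centred at $0$. Their joint
principal symbol is $p^E=f^E\circ p$, where $f^E$ is a smooth family of
maps of $\R^2$, $f^0$ is the identity, and $E\mapsto f^E(0)$ is a local
diffeomorphism. The basic example is $P^E=P-E$. We often omit the
superscript $E$.

We assume that $p$ is proper and that $p^{-1}(0)$ contains exactly one
critical point $m$, which is of \emph{focus-focus} type. Let $\Lambda_0$ be
the connected component of $m$ in $p^{-1}(0)$, and $\Lambda^E$ the zero set
of $p^E$ near $\Lambda_0$. We shall shrink $V$ finitely many times, in a
way that depends only on the system and its normal form.

Let $\X_j$ be the Hamiltonian vector field of $p_j^E$ and $s_j$ the
sub-principal symbol of $P_j^E$. The \emph{sub-principal form} $\kappa^E$
is defined on the regular part of $\Lambda^E$ by $\kappa^E(\X_j)=-s_j$.
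With $\alpha_0$ the Liouville form of $T^*X$, we put
\[ \varpi=\alpha_0/h+\kappa^E . \]

\section{Microlocal tools}\label{sec:tools}

\subsection{Microlocal solutions}

Fix a set $\Sp\subset(0,1]\times V$ on which $h$ accumulates at $0$.
Functions and ``constants'' are families indexed by $(h,E)\in\Sp$, of size
$O(h^{-N})$ for some $N$ after microlocalization. All estimates are
uniform on $\Sp$ as $h\to0$. Subsets of $T^*X$, which may depend on $E$,
are regarded as subsets of $V\times T^*X$. We write $v\sim0$ on an open set
if $\|\Op(a)v\|_{L^2}=\oh$ for every smooth $a$ with compact support in
that set. A \emph{solution} on the set is a $v$ with $P_1v\sim P_2v\sim0$
there. By ellipticity, solutions are $\sim0$ away from $\Lambda^E$.

We say that $v$ is \emph{carried by} $\Lambda^E$ if $v=\Op(a)v+\oh$ in
$L^2$ for every cut-off $a$ equal to $1$ near $\Lambda^E$. A \emph{global
solution} is a solution on a neighbourhood of $\Lambda_0$ containing all
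the $\Lambda^E$. After one cut-off it is carried by $\Lambda^E$, and we
always assume this. It is \emph{non-trivial} if $\|v\|\ge h^N$ for some $N$
and all small $h$. Equivalently, there is no sequence in $\Sp$ with
$h\to0$ along which $\|v\|=\oh$.

The following lemma turns microlocal equations into differential ones.

\begin{lemm}\label{cutoff}
Let $D\subset\R^2$ be open and let $L$ be a semi-classical differential
operator. Suppose that $Lv\sim0$ on $D\times\{|\zeta|<2\delta\}$ and
$v\sim0$ on $D\times\{\delta<|\zeta|<2\delta\}$. Then for every open
$D'\Subset D$ there is a smooth function $g$, independent of $L$, such that
$g\sim v$ on $D'\times\{|\zeta|<2\delta\}$ and $\sup_{D'}|Lg|=\oh$.
\end{lemm}

\begin{proof}
Take $g=\Op(a)v$, where $a\in C_0^\infty(D\times\{|\zeta|<2\delta\})$
equals $1$ near $\overline{D'}\times\{|\zeta|\le\delta\}$. Then
$Lg=\Op(a)Lv+[L,\Op(a)]v$. Over a neighbourhood of $\overline{D'}$, the
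commutator is microsupported where $v\sim0$, so $Lg=\oh$ in $L^2$ there.
The frequencies are bounded, so the same holds for all derivatives, and
Sobolev's inequality concludes.
\end{proof}

\subsection{The propagator}

Cutting off the symbols away from $\Lambda_0$, we may assume that $P_1$ and
$P_2$ are bounded and self-adjoint, and commute microlocally near
$\Lambda^E$. For bounded $t$, the unitary operator $W_t=e^{-itP_1/h}$ is a
classical Fourier integral operator, smooth in $E$, associated with the
flow $\phi_t$ of $\X_1$ \cite[Ch.~10--11]{Zw}. In particular it transports
microlocal equalities by $\phi_t$, and it preserves the property of being
carried by $\Lambda^E$.

\begin{lemm}\label{prop}
Let $u$ be carried by $\Lambda^E$, let $A\in\Lambda^E$ and let $T>0$.
\begin{enumerate}
\item[(a)] If $u$ is a solution near $\phi_{-T}(A)$, then $W_Tu$ is a
solution near $A$.
\item[(b)] If $u$ is a solution near $\{\phi_{-t}(A):0\le t\le T\}$, then
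$W_Tu\sim u$ near $A$.
\end{enumerate}
\end{lemm}

\begin{proof}
Differentiating $W_{-t}P_jW_tu$ and $W_tu$ with respect to $t$ gives
\[ P_jW_Tu=W_TP_ju+\oh,\qquad
   W_Tu-u=-\frac ih\int_0^TW_tP_1u\,dt. \qedhere \]
\end{proof}

\subsection{Lagrangian distributions}

A classical Lagrangian distribution is locally of the form
$(2\pi h)^{-N/2}\int_{\R^N} e^{i\varphi(x,\vartheta)/h}a\,d\vartheta$, with
$\varphi$ a non-degenerate phase function and $a\sim\sum_{j\ge0}h^ja_j$. We
may take $N$ even. The distribution is \emph{elliptic} if $a_0\neq0$ on the
critical set of $\varphi$. Its \emph{principal phase} is then
$\Phi=\varphi/h+\arg a_0$, viewed modulo $2\pi$ as a function on the
Lagrangian. Under a change of phase function, $\Phi$ jumps by $\pi/4$ times
the difference of the signatures of $\varphi''_{\vartheta\vartheta}$. These
jumps are $\pi/2$ times the Maslov cocycle. We use two standard facts
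\cite{Du,GS}.

\begin{enumerate}
\item[(L1)] \emph{Composition.} An elliptic Fourier integral operator of
order zero preserves elliptic classical Lagrangian distributions and their
smooth dependence on parameters. If it is defined over a contractible open
set $\Omega$, it identifies the Maslov cocycles and adds to every principal
phase the same function $G=G_{-1}/h+G_0$, with $G_{-1},G_0$ smooth on
$\Omega$.

\item[(L2)] \emph{First transport equation.} If an elliptic classical
Lagrangian distribution on the regular part of $\Lambda^E$ is a solution,
its half-density symbol $\sigma$ satisfies
$(\frac1i\mathcal L_{\X_j}+s_j)\sigma=0$. Hence $d\Phi=\varpi$, and along a
path from $A$ to $B$,
\[ \Phi(B)-\Phi(A)=\int_A^B\varpi+\mu\frac\pi2, \]
where $\mu\pi/2$ is the sum of the jumps. For a loop $\gamma$, with the
same phase function at both ends, the integer $\mu$ is the Maslov index
$\mu(\gamma)$.
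\end{enumerate}

\section{Bohr--Sommerfeld conditions at the \emph{focus-focus} fibre}
\label{sec:ff}

\subsection{The normal form}

On $T^*\R^2$ put $z=x+iy=re^{i\theta}$, $\zeta=\xi+i\eta=\rho e^{i\alpha}$
and
\[ q=q_1+iq_2=\bar z\zeta,\qquad
   Q_1=\frac hi(r\partial_r+1),\qquad Q_2=\frac hi\partial_\theta . \]
The joint flow of $q_1,q_2$ at time $(t,s)$ is
\begin{equation}\label{flow}
(z,\zeta)\mapsto(e^{t+is}z,\ e^{-t+is}\zeta).
\end{equation}

The theorem is stated in terms of the following data (\cite{El,VW} for the
first item, \cite{VNnf} for the second, in the form with parameters
recorded in \cite{VN}). Any choice of them will do.
\begin{itemize}
\item Symplectic coordinates $(z,\zeta)$ centred at $m$ in which $p=F(q)$,
where $F$ is a local diffeomorphism of $(\R^2,0)$.
\item A microlocally unitary Fourier integral operator $U$ quantizing this
chart, a microlocally invertible matrix $\mathcal M$ of pseudodifferential
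operators, and real constants $\epsilon_1,\epsilon_2$, all classical in $h$
and smooth in $E$, such that near the origin
\begin{equation}\label{nf}
U^{-1}P^EU\sim\mathcal M\cdot(Q_1-\epsilon_1,\ Q_2-\epsilon_2).
\end{equation}
\end{itemize}
We write
\[ \epsilon_1+i\epsilon_2=c+hc'+O(h^2),\qquad
   \varepsilon=\epsilon_1/h,\qquad \nu=\epsilon_2/h, \]
and let $n$ be an integer nearest to $\nu$. Here
$c=(f^E\circ F)^{-1}(0)$ vanishes only for $E=0$, and in the chart
$\Lambda^E=\{\bar z\zeta=c\}$.

Multiplying $P^E$ by the constant real matrix $d(f^E\circ F)(c)^{-1}$
changes neither the solutions, nor $\kappa^E$, nor the $\epsilon_j$. We do
so. The joint flow of $\X_1,\X_2$ on $\Lambda^E$ is then given in the chart
by \eqref{flow}.

Fix $\delta>0$ such that \eqref{nf} holds near the closure of
$\Omega=\{r<2\delta,\ \rho<2\delta\}$. Put
\[ \Omega'=\{r<\delta,\ \rho<\delta\},\qquad
   \Omega^+=\Omega\cap\{r>\delta\},\qquad
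   \Omega^-=\Omega\cap\{\rho>\delta\}. \]
The flow $\phi_t$ leaves $\Omega$ through $\Omega^+$ and enters it through
$\Omega^-$.

\subsection{Geometry of the singular fibre}

\begin{lemm}\label{orbit}
The set $\Lambda_0\setminus\{m\}$ is a cylinder $\R\times S^1$ on which
$\phi_t$ acts by translation. Its negative end is the punctured disc
$\{\zeta=0\}$ of the chart, and its positive end is the punctured disc
$\{z=0\}$.
\end{lemm}

\begin{proof}
The orbits of the joint flow in $\Lambda_0\setminus\{m\}$ are open, hence
also closed in that set. So if $O$ is the orbit containing the punctured
disc $\{\zeta=0\}$, then $O\cup\{m\}$ is compact. Formula \eqref{flow},
applied with $t\le0$, shows that the stabilizer of a point of this disc is
$\{0\}\times2\pi\Z$. Thus $O\simeq\R\times S^1$. As $t\to+\infty$ a
trajectory leaves every compact subset of $O$, so it tends to $m$, and by
\eqref{flow} it ends in $\{z=0\}$. Therefore $O\cup\{m\}$ contains both
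discs. It is open and closed in $\Lambda_0$, hence equal to it.
\end{proof}

Let $A\in\Lambda^E\cap\Omega^+$ be the point with $z=3\delta/2$. By the
lemma there are times $0<\tau\le T$ such that, for $E=0$,
\begin{equation}\label{G1}
B:=\phi_\tau(A)\in\Omega^-,\qquad
\phi_{-T}(\Lambda^E\setminus\Omega')\subset\Omega .
\end{equation}
By compactness, \eqref{G1} holds for all $E\in V$ if $V$ is small. We also
require $|c|e^T<\delta^2$. Then $\Lambda^E\cap\Omega^+$ and
$\Lambda^E\cap\Omega^-$ are disjoint annuli, and \eqref{flow} gives
\begin{equation}\label{G2}
\phi_{-t}(\Lambda^E\cap\Omega^+)\subset\Omega\qquad(0\le t\le T).
\end{equation}

The set $\Lambda^E\setminus\Omega'$ is a compact cylinder, being a small
deformation of $\Lambda_0\setminus\Omega'$. A \emph{longitude} is a loop on
$\Lambda^E$ which, up to homotopy, runs once along this cylinder from
$\Omega^+$ to $\Omega^-$ and closes up inside $\Omega$. For $E=0$ we take
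it to start and end at $m$.

\subsection{Solutions of the model}

Let $\Fh v(\zeta)=(2\pi h)^{-1}\int e^{-i\re(\bar z\zeta)/h}v(z)\,dx\,dy$.
This operator conjugates $(Q_1,Q_2)$ to $(-Q_1,Q_2)$. Put
\[ e_{\varepsilon,n}(z)=r^{-1+i\varepsilon}e^{in\theta},\qquad
   u^+=e_{\varepsilon,n},\qquad u^-=\Fh^{-1}e_{-\varepsilon,n}. \]
The functions $e_{\pm\varepsilon,n}$ are locally integrable and
homogeneous. So $Q_1u^\pm=\epsilon_1u^\pm$ and $Q_2u^\pm=nh\,u^\pm$ as
distributions on all of $\R^2$.

\begin{lemm}\label{gamma}
We have $u^+=e^{i\beta}u^-$, where
\[ \beta=-n\frac\pi2+\varepsilon\ln(2h)
   +2\arg\Gamma\Bigl(\frac{1+n+i\varepsilon}2\Bigr). \]
At a pole of $\Gamma$, $e^{i\beta}$ is defined by continuity in
$\varepsilon$.
\end{lemm}

\begin{proof}
Let $l=|n|$. The function $g=(r^2/2h)^{l/2}e^{in\theta}e^{-r^2/2h}$ is a
multiple of $\partial_{\bar z}^{\,l}e^{-r^2/2h}$ or of
$\partial_z^{\,l}e^{-r^2/2h}$, so $\Fh g=i^{-l}g$. Its dilates
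$g_s(z)=sg(sz)$ thus satisfy $\Fh g_s=i^{-l}g_{1/s}$. Euler's integral
gives
\[ \int_0^\infty s^{-i\varepsilon}g_s\,\frac{ds}s
 =\frac12(2h)^{(1-i\varepsilon)/2}\,
  \Gamma\Bigl(\frac{1+l-i\varepsilon}2\Bigr)\,e_{\varepsilon,n}. \]
The integral converges as a tempered distribution, because
$\int|g_s|\,ds/s$ is a multiple of $1/r$. Applying $\Fh$ and replacing $s$
by $1/s$ gives $i^{-l}$ times the same integral with $-\varepsilon$ in
place of $\varepsilon$. This proves the formula with $l$ in place of $n$ in
$\beta$.

If $n<0$, then
$\Gamma(\frac{1+l+i\varepsilon}2)=\Pi\,\Gamma(\frac{1+n+i\varepsilon}2)$,
where $\Pi$ is the product of the numbers $(j+i\varepsilon)/2$ for
$j=1-l,3-l,\dots,l-1$. Since $\overline\Pi=(-1)^l\Pi$, replacing $l$ by $n$
does not change $e^{i\beta}$.
\end{proof}

\begin{prop}\label{local}
Suppose that $(Q_j-\epsilon_j)v\sim0$ on $\Omega^-$ for $j=1,2$. Then there
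is a constant $a$ such that
\[ v\sim au^-\ \text{ on }\Omega^-,\qquad a(\nu-n)=\oh . \]
If the equations hold on all of $\Omega$, then $v\sim au^-$ on $\Omega$.
\end{prop}

\begin{proof}
By ellipticity, $v\sim0$ on $\Omega^-\cap\{r>\delta\}$. So Lemma
\ref{cutoff} applies to $\Fh v$ over the annulus $\delta<\rho<2\delta$. On
any smaller annulus it replaces $\Fh v$ by a smooth function $g$ with
\[ (\rho\partial_\rho+1+i\varepsilon)g=\oh,\qquad
   (\partial_\alpha-i\nu)g=\oh . \]
As $\varepsilon$ and $\nu$ are real, the differential of
$\rho^{1+i\varepsilon}e^{-i\nu\alpha}g$ is $\oh$. This function therefore
equals a constant $a$, up to $\oh$, for $0\le\alpha\le2\pi$. Comparing
$\alpha=0$ with $\alpha=2\pi$ gives $a(e^{2\pi i\nu}-1)=\oh$, that is,
$a(\nu-n)=\oh$. Hence $g=ae_{-\varepsilon,n}+\oh$, which is the first
assertion.

Now suppose that the equations hold on $\Omega$. Then $v-au^-$ satisfies
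the first equation on $\Omega$ and is $\sim0$ on $\Omega^-$. Over any disc
$r<R$ with $R<2\delta$, Lemma \ref{cutoff} replaces it by a smooth function
$g$ for which $f=(r\partial_r+1-i\varepsilon)g$ is uniformly $\oh$. The
derivative of $s\mapsto s^{1-i\varepsilon}g(sz)$ is
$s^{-i\varepsilon}f(sz)$, and $g$ is bounded near the origin. Therefore
\begin{equation}\label{ray}
g(z)=\int_0^1s^{-i\varepsilon}f(sz)\,ds=\oh .
\end{equation}
Thus $v-au^-\sim0$ on $\Omega$.
\end{proof}

\subsection{The global problem}

For a longitude $\gamma^0$ of $\Lambda_0$, the \emph{principal value} of
the integral of $\kappa^0$ is
\begin{equation}\label{pv}
I_{\gamma^0}(\kappa^0)=\lim_{A',B'\to m}\Bigl(\int_{A'}^{B'}\kappa^0
 +\re c'\,\ln(r_{A'}\rho_{B'})+\im c'\,(\theta_{A'}-\alpha_{B'})\Bigr).
\end{equation}
Here $c'$ is taken at $E=0$, and $A'$ and $B'$ tend to the beginning and to
the end of $\gamma^0$. The existence of the limit will come out of the
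proof.

\begin{theo}[V\~u Ng\d{o}c \cite{VN}]\label{main}
If $V$ is small enough, there is a real function $\lout(E,h)$, with an
asymptotic expansion $\sum_{j\ge-1}h^j\lambda_j(E)$ whose coefficients are
smooth on $V$, such that the following holds for every $\Sp$. A non-trivial
global solution exists if and only if, uniformly on $\Sp$,
\begin{gather}
\frac{\epsilon_2}h=n+\oh,\qquad n\in\Z, \tag{Q1}\label{Q1}\\
\lout+n\frac\pi2-\frac{\epsilon_1}h\ln(2h)
 -2\arg\Gamma\Bigl(\frac{i\epsilon_1/h+1+n}2\Bigr)\in2\pi\Z+\oh .
 \tag{Q2}\label{Q2}
\end{gather}
Every global solution is then a multiple of it, modulo $\oh$.

Moreover, let $\gamma^E$ be a continuous family of longitudes, possibly
multivalued around $E=0$. The Maslov index $\mu=\mu(\gamma^E)$ does not
depend on $E\ne0$. Modulo $2\pi$, the sum $\lambda_{-1}/h+\lambda_0$ equals
\begin{align}
&\frac1h\Bigl(\int_{\gamma^E}\alpha_0+\re(c\ln c-c)\Bigr)
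 +\int_{\gamma^E}\kappa^E+\re(c'\ln c)+\mu\frac\pi2
 &&\text{if }E\neq0,\label{reg}\\
&\frac1h\int_{\gamma^0}\alpha_0+I_{\gamma^0}(\kappa^0)+\mu\frac\pi2
 &&\text{if }E=0.\label{sing}
\end{align}
\end{theo}

\begin{rema}\label{choices}
In view of \eqref{Q1}, one may add to $\lout$ a fixed integer multiple of
$2\pi\epsilon_2/h$. As we shall see, this freedom corresponds to the choice
of the longitudes and of the determinations of the angles in \eqref{pv} and
\eqref{reg}.
\end{rema}

The proof has three steps. We reduce the problem to an equation $k=1$,
compute $k$ in terms of a phase $\lout$, and identify the first two terms
of that phase.

\subsubsection{The matching condition}

Let $\psi$ be a cut-off equal to $1$ near $\overline\Omega$ and supported
where \eqref{nf} holds. Let $\chi\in C_0^\infty(\Omega)$ be real and equal
to $1$ near $\overline{\Omega'}$, and let $\hat\chi$ be a self-adjoint
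quantization of it on $X$. Put
\[ u=U\Op(\psi)u^+,\qquad w=W_Tu . \]
Suppose that \eqref{Q1} holds. Then $u$ is carried by $\Lambda^E$ and is a
solution on $\Omega$. By Lemma \ref{prop}(a) and \eqref{G1}, $w$ is a
solution near $\Lambda^E\setminus\Omega'$, and so everywhere outside
$\overline{\Omega'}$. Moreover there is a constant $k$ such that
\begin{equation}\label{match}
w\sim u\ \text{ on }\Omega^+,\qquad w\sim ku\ \text{ on }\Omega^- .
\end{equation}
The first relation follows from Lemma \ref{prop}(b) and \eqref{G2}. The
second follows from Proposition \ref{local}, applied to $U^{-1}w$, and from
Lemma \ref{gamma}. Since $|\Fh u^+|=1/\rho$, a constant multiple of $u$ is
$\sim0$ on $\Omega^-$ only if the constant is $\oh$. In particular $k$ is
unique modulo $\oh$.

\begin{prop}\label{matching}
A non-trivial global solution exists if and only if \eqref{Q1} holds and
$k=1+\oh$. Every global solution is then a multiple of it.
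\end{prop}

\begin{proof}
If both conditions hold, put $v=\hat\chi u+(1-\hat\chi)w$. By
\eqref{match}, $v\sim u$ on $\Omega$. Outside the support of $\chi$ we have
$v\sim w$. So $v$ is a non-trivial global solution.

Conversely, let $v$ be any global solution. By Proposition \ref{local} and
Lemma \ref{gamma}, $v\sim au$ on $\Omega$ for a constant $a$ with
$a(\nu-n)=\oh$. By Lemma \ref{prop}(b), $v\sim W_Tv$ everywhere. In view of
\eqref{G1}, $v$ is therefore determined modulo $\oh$ by its restriction to
$\Omega$, hence by $a$. The same is true along any sequence in $\Sp$. So if
$v$ is non-trivial, then $|a|\ge h^N$ for some $N$ and small $h$. This
gives \eqref{Q1} and the last assertion. Finally, on $\Omega^-$,
\[ au\sim v\sim W_Tv\sim aw\sim aku , \]
so that $k=1+\oh$.
\end{proof}

\subsubsection{The outer phase}

\begin{lemm}\label{flux}
If \eqref{Q1} holds, then $|k|=1+\oh$.
\end{lemm}

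\begin{proof}
Let $K=\frac ih[P_1,\hat\chi]=-\frac ih[P_1,1-\hat\chi]$. Both
$\hat\chi P_1u$ and $(1-\hat\chi)P_1w$ are $\oh$. By self-adjointness, so
are $\langle Ku,u\rangle$ and $\langle Kw,w\rangle$. Near $\Lambda^E$ we
can write $K=K^++K^-$ with $K^\pm$ microsupported in $\Omega^\pm$. Then
\eqref{match} gives
\[ (|k|^2-1)\langle K^-u,u\rangle
   =\langle Kw,w\rangle-\langle Ku,u\rangle+\oh=\oh . \]
Use $\zeta$ as a coordinate on $\Lambda^E\cap\Omega^-$. There the principal
symbol of $K^-$ is $\X_1\chi=-\rho\partial_\rho(\chi|_{\Lambda^E})$, and
$\Fh u^+$ is a WKB function of modulus $1/\rho$. Hence
\[ \langle K^-u,u\rangle=\int_0^{2\pi}\!\!\int_\delta^{2\delta}
   -\partial_\rho(\chi|_{\Lambda^E})\,d\rho\,d\alpha+O(h)=2\pi+O(h).
   \qedhere \]
\end{proof}

The phase $\lout$ has to be defined for all $(h,E)$, whether or not
\eqref{Q1} holds. So let $\tilde u^\pm$ be defined like $u^\pm$, with $\nu$
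in place of $n$ and with local determinations of $\theta$ and $\alpha$.
They make sense microlocally where $z\ne0$ and where $\zeta\ne0$
respectively. There they are elliptic classical Lagrangian distributions on
$\{\bar z\zeta=c\}$, smooth in $E$, and the $U\tilde u^\pm$ are solutions
for all $(h,E)$. Their phase functions are $\re(c\ln\bar z)$, with no fibre
variable, and $\re(\bar z\zeta-c\ln\zeta)$, with fibre variable $\zeta$.
Setting $b=c/h+c'$, their principal phases are
\begin{equation}\label{phases}
\Phi^+=\re(b\ln\bar z),\qquad \Phi^-=\frac{\re c}h-\re(b\ln\zeta).
\end{equation}

\begin{prop}\label{outer}
There is a real function $\lout$, independent of $\Sp$ and with an
expansion as in Theorem \ref{main}, such that \eqref{Q1} implies
$k=e^{i(\lout-\beta)}+\oh$.
\end{prop}

\begin{proof}
The arc $\{\phi_{-t}(A):0\le t\le T\}$ lies in $\Omega$, over a fixed
segment of the half-line $z>0$. Cut off $U\tilde u^+$ outside a
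neighbourhood of this arc and apply $W_T$. The result $\tilde w$ is, by
(L1), an elliptic classical Lagrangian distribution on $\Lambda^E$ near the
trajectory from $A$ to $B$, and it is smooth in $E$. By Lemma \ref{prop} it
is a solution there, and $\tilde w\sim U\tilde u^+$ near $A$.

Near $B$ the Lagrangian is a graph over the $\zeta$-plane. So, microlocally
near $B$, $\Fh U^{-1}\tilde w$ and $\Fh\tilde u^-$ are elliptic WKB
functions of $\zeta$. Their quotient at the point $\zeta_B$ has the form
$e^{iS(E)/h}\sigma(E,h)$, where $S$ is real and $\sigma$ is an elliptic
classical symbol, both smooth in $E\in V$. Define
\[ \lout=S/h+\arg\sigma . \]
This has the required expansion.

If \eqref{Q1} holds, then $\tilde u^\pm\sim u^\pm$ where the former are
defined. Near $B$ we get $\tilde w\sim w\sim ke^{i\beta}U\tilde u^-$, by
\eqref{match} and Lemma \ref{gamma}. Hence
$e^{iS/h}\sigma=ke^{i\beta}+\oh$, and $|\sigma|=1+\oh$ by Lemma \ref{flux}.
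\end{proof}

Condition \eqref{Q2} reads $\lout-\beta\in2\pi\Z+\oh$. So Propositions
\ref{matching} and \ref{outer} prove the first part of Theorem \ref{main}.

\subsubsection{The first two terms}

Let $G$ be the function that (L1) attaches to $U$. By construction, the
principal phase of $\tilde w$ is $\Phi^++G$ at $A$, and it is
$\lambda_{-1}/h+\lambda_0+\Phi^-+G$ at $B$. Applying (L2) along the
trajectory from $A$ to $B$ and using \eqref{phases}, we get, modulo $2\pi$,
\begin{equation}\label{master}
\frac{\lambda_{-1}}h+\lambda_0=\int_A^B\varpi+\mu\frac\pi2
 +\re\bigl(b\ln(\bar z_A\zeta_B)\bigr)-\frac{\re c}h+G(A)-G(B).
\end{equation}
The trajectory stays away from $m$. So one chain of phase functions, smooth
in $E$, serves for all small $E$, and the integer $\mu$ does not depend on
$E$.

Since the $U\tilde u^\pm$ are solutions, (L2) also gives
$d(\Phi^\pm+G)=\varpi$. The right-hand side of \eqref{master} is therefore
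unchanged if we move $A$ and $B$ in $\Lambda^E\cap\Omega$, keeping
$z_A\neq0$ and $\zeta_B\neq0$, and continue the path and the logarithm
accordingly.

\emph{If $E=0$,} then $c=0$ and $b=c'$. Let $A$ and $B$ tend to $m$. Then
$G(A)-G(B)\to0$ and $\int_A^B\alpha_0\to\int_{\gamma^0}\alpha_0$. So the
limit \eqref{pv} exists, and \eqref{master} becomes \eqref{sing}.

\emph{If $E\ne0$,} then $\Lambda^E\cap\Omega$ is an annulus on which
neither $z$ nor $\zeta$ vanishes. Move $B$ to $A$ inside it. The path
becomes a longitude $\gamma^E$, the terms in $G$ cancel, and
$\bar z_A\zeta_B=c$. So \eqref{master} becomes \eqref{reg}. The Maslov
index of $\gamma^E$ is $\mu$ plus the contribution of the jump between the
phase functions of $\tilde u^-$ and $\tilde u^+$. This jump is zero: the
function $\re(\bar z\zeta-c\ln\zeta)$ is harmonic in $\zeta$, so its
Hessian has signature $0$. Thus $\mu(\gamma^E)=\mu$.

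Finally, every longitude is obtained, up to homotopy, by a suitable motion
of the endpoints, and this motion selects a determination of the logarithm.
Another determination changes \eqref{reg} or \eqref{sing} by $2\pi j\im b$,
where the integer $j$ is constant along a continuous family. These are the
first two terms of $2\pi j\epsilon_2/h$, which may be added to $\lout$ by
Remark \ref{choices}. This completes the proof of Theorem \ref{main}.\qed

\begin{rema}
Since $\lambda_0$ is continuous, \eqref{reg} and \eqref{sing} show that
$I_{\gamma^0}(\kappa^0)$ is also the limit of
$\int_{\gamma^E}\kappa^E+\re(c'\ln c)$ as $E\to0$. This recovers the other
description of the principal value in \cite{VN}.
\end{rema}

\end{document}
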